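\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb D}
\newcommand{\h}{\mathcal H}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized Hilbert matrices and monotone functions]
{Generalized Hilbert matrices on Hardy spaces: a short proof through
monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\h_\mu$ be the Hankel matrix formed by the moments of a positive
measure $\mu$ on $[0,1)$. Chatzifountas, Girela and Pel\'aez determined
when $\h_\mu$ is bounded from $H^p$ into $H^q$. We give a short proof of
their theorem for all the exponents, which uses no Carleson embedding
theorem and no duality theorem for spaces of analytic functions. It
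reduces the problem to the action of one positive kernel on
nondecreasing functions. We also recover their criteria for compactness
and for membership in the Schatten classes.
\end{abstract}

\maketitle

\section{Introduction and main results}

We write $\D$ for the unit disc, $M_p(\rho,f)$ for the integral means of
a function $f$ analytic in $\D$, and $H^p$ for the Hardy spaces
\cite{D}. A finite positive Borel measure $\mu$ on $[0,1)$ has moments
$\mu_n=\int t^n\,d\mu(t)$. The Hankel matrix $(\mu_{n+k})_{n,k\ge0}$ and
its companion integral operator act on $f(z)=\sum_{k\ge0}a_kz^k$ by
\[
\h_\mu(f)(z)=\sum_{n=0}^\infty\Bigl(\sum_{k=0}^\infty\mu_{n+k}a_k\Bigr)z^n,
\qquad
I_\mu(f)(z)=\int_{[0,1)}\frac{f(t)}{1-tz}\,d\mu(t).
\]
We call either expression well defined if it converges and represents an
analytic function in $\D$.

Lebesgue measure gives the Hilbert matrix, which is bounded on $H^p$
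exactly for $1<p<\infty$ \cite{DiS}. For general $\mu$, boundedness was
characterized on $H^2$ by Widom \cite{Wi}, on $H^1$ by Galanopoulos and
Pel\'aez \cite{GP}, and between two Hardy spaces by Chatzifountas, Girela
and Pel\'aez \cite{CGP}. The purpose of this paper is to simplify the
proof of the last result.

The answer involves two kinds of conditions. For $\beta>0$, we say that
$\mu$ is a \emph{$\beta$-Carleson measure} if
$\mu([t,1))=O((1-t)^\beta)$ as $t\to1$, and a \emph{$1$-logarithmic
$\beta$-Carleson measure} if
$\mu([t,1))\log\frac e{1-t}=O((1-t)^\beta)$. Replacing $O$ by $o$ defines
the \emph{vanishing} versions. These are the usual conditions on Carleson
squares, written for a measure carried by a radius. The second kind of
condition concerns the \emph{balayage}
\[
\tilde\mu(s)=\int_{[0,s]}\frac{d\mu(t)}{1-t},\qquad 0\le s<1 .
\]
Throughout, $L^p$ and $\|\cdot\|_p$ refer to Lebesgue measure on $[0,1)$,
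$p'=p/(p-1)$ for $p>1$, and $\nu$ is the measure
\[
d\nu(t)=\log\frac e{1-t}\,d\mu(t).
\]
The first statement identifies the measures for which the problem is
posed.

\begin{theorem}[{\cite[Theorems 1 and 3]{CGP}}]\label{th:def}
For $0<p<\infty$, the following are equivalent.
\begin{itemize}
\item[(i)] $I_\mu(f)$ is well defined for every $f\in H^p$.
\item[(ii)] $H^p\subset L^1(\mu)$.
\item[(iii)] Either $p\le1$ and $\mu$ is a $\frac1p$-Carleson measure, or
$p>1$ and $\tilde\mu\in L^{p'}$.
\end{itemize}
When they hold, $\h_\mu(f)$ is well defined and equals $I_\mu(f)$ for
every $f\in H^p$.
\end{theorem}

An infinite measure fails all three conditions, so nothing is lost by
taking $\mu$ finite. For $0<q<1$, let $B_q$ be the space of analytic
functions with finite norm $\int_0^1(1-\rho)^{1/q-2}M_1(\rho,f)\,d\rho$.
The main theorem is the following.

\begin{theorem}[{\cite[Theorems 2 and 4]{CGP}}]\label{th:main}
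Let $0<p,q<\infty$ and let $\mu$ satisfy the conditions of
Theorem~\ref{th:def}.
\begin{itemize}
\item[(i)] For $q>1$ and $p\le q$, the operator $\h_\mu:H^p\to H^q$ is
bounded if and only if $\mu$ is a
$\bigl(\frac1p+\frac1{q'}\bigr)$-Carleson measure.
\item[(ii)] For $1<q<p$, it is bounded if and only if
$\tilde\mu\in L^{pq/(p-q)}$.
\item[(iii)] For $p\le q=1$, it is bounded if and only if $\mu$ is a
$1$-logarithmic $\frac1p$-Carleson measure.
\item[(iv)] For $p>q=1$, it is bounded if and only if
$\tilde\nu\in L^{p'}$.
\item[(v)] For $q<1$, $\h_\mu$ is bounded from $H^p$ into $B_q$, and also
into $H^q$.
\end{itemize}
\end{theorem}

In \cite{CGP} the balayage is written in the variable $1-s$, the exponent
in (ii) appears as $(pq'/(p+q'))'$, and (v) is stated only for $B_q$.
Part (iv) is stated there with $\log\frac1{1-t}$ in place of
$\log\frac e{1-t}$. This is the same condition, since
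$\tilde\mu\in L^{p'}$ by hypothesis.

The original proof treats $p\le1$ and $p>1$ separately. It uses the
embedding theorems of Carleson--Duren and of Luecking--Videnskii, Zhao's
description of logarithmic Carleson measures, Fefferman's duality theorem
and further properties of $BMOA$, and the duality theorems for $H^q$ and
$B_q$. Parts of it have since been approached differently. For $p=q\ge1$,
Girela and Merch\'an \cite{GM2} obtained the necessity from theorems on
power series with decreasing coefficients. For $p\le1<q$, Chen and Ye
\cite{CY} obtained the sufficiency by estimating the kernel directly and
then applying the Carleson--Duren theorem. The closest work in method is
that of Merch\'an, Pel\'aez and de la Rosa \cite{MPR} on another family of
Hilbert-type operators, which combines the majorant $M_\infty(t,f)$ with
weighted Hardy inequalities and norm decompositions; see also
\cite{GGPS}.

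Our proof needs none of the embedding or duality theorems just listed. It
rests on two observations. For fixed $z$, the values $1/(1-tz)$,
$0\le t<1$, lie in one quadrant, so the kernel can be replaced by its
modulus. On the radius $[0,1)$, functions in $H^p$ and nondecreasing
functions in $L^p$ majorize each other. Accordingly, let $\M_p$ be the
set of nondecreasing functions $\phi:[0,1)\to[0,\infty)$ with
$\|\phi\|_p\le1$, and put
\[
N_p(\mu)=\sup_{\phi\in\M_p}\int\phi\,d\mu,\qquad 0<p<\infty .
\]
For $\mu$ as in Theorem~\ref{th:main} we shall prove that
\begin{equation}\label{eq:norm}
\|\h_\mu\|_{H^p\to H^q}\asymp
\begin{cases}
N_r(\mu),\ \text{ where }\frac1r=\frac1p+\frac1{q'},&\text{if }q>1,\\
N_p(\nu),&\text{if }q=1,\\
N_p(\mu),&\text{if }q<1.
\end{cases}
\end{equation}
These quantities are easy to compute, and their finiteness gives the
conditions of the theorem.

From the theory of Hardy spaces, the norm estimates use only the Riesz
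factorization and Cauchy's formula for boundary values. To identify
$\h_\mu$ with $I_\mu$ when $p\le1$, we also use a standard bound for
Taylor coefficients and Tauber's theorem.

Compactness is treated in Section~\ref{sec:compact}. The last section
proves the following result without Peller's theorem on Hankel operators.

\begin{theorem}[{\cite[Theorem 5]{CGP}}]\label{th:schatten}
For $1<p<\infty$, the operator $\h_\mu$ belongs to the Schatten class
$\mathcal S_p(H^2)$ exactly when
$\sum_{n\ge0}(n+1)^{p-1}\mu_n^p<\infty$.
\end{theorem}

The constants implicit in $\lesssim$ and $\asymp$ depend only on $p$ and
$q$, never on the measure. Integrals without limits are taken over
$[0,1)$.

\section{Preliminary results}

For a finite positive measure $\sigma$ on $[0,1)$ and for
$0\le g\in L^1$, set
\[
K\sigma(s)=\int\frac{d\sigma(t)}{\max(1-s,1-t)},\qquad
Kg=K(g\,dt),\qquad
Ag(s)=\frac1{1-s}\int_s^1g(t)\,dt,
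\]
where $0\le s<1$. Up to a reflection, $K$ is Calder\'on's operator, and
part (d) below is a classical variant of Hilbert's inequality
\cite[Chapter IX]{HLP}.

\begin{lemma}\label{le:K}
For such $\sigma$ and $g$ we have:
\begin{itemize}
\item[(a)] $K\sigma$ is nondecreasing, and
$\sigma([0,1))\le K\sigma(s)\le\sigma([0,1))/(1-s)$.
\item[(b)] $\int g\,K\sigma\,ds=\int Kg\,d\sigma$, and
$K1(s)=\log\frac e{1-s}$.
\item[(c)] $Kg\ge Ag$. If $g$ is nondecreasing, then $Ag\ge g$.
\item[(d)] $\|Kg\|_p\le pp'\|g\|_p$ for $1<p<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a)--(c) are immediate from the definitions and Tonelli's theorem.
For (d), put $G(x)=g(1-x)$ for $0<x\le1$ and $G(x)=0$ for $x>1$. Then
$Kg(1-x)=\int_0^\infty G(xy)\,dy/\max(1,y)$, and Minkowski's inequality
gives
\[
\|Kg\|_p\le\|g\|_p\int_0^\infty\frac{y^{-1/p}}{\max(1,y)}\,dy
=pp'\|g\|_p.\qedhere
\]
\end{proof}

Parametrize the upper half of the unit circle by
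$\zeta_s=e^{i\pi(1-s)}$, $0\le s<1$. For $0\le u\le1$,
\begin{equation}\label{eq:kernel}
\max(1-s,1-u)\le|1-u\zeta_s|\le5\max(1-s,1-u).
\end{equation}
Indeed, $1-u\le|1-u\zeta_s|\le(1-u)+\pi(1-s)$, and
\[
2(1-s)\le|1-\zeta_s|\le|1-u\zeta_s|+(1-u)\le2|1-u\zeta_s|.
\]
The next lemma is the first of the two observations.

\begin{lemma}\label{le:cauchy}
Let $0<q<\infty$, let $\sigma$ be a finite complex measure on $[0,1)$,
and put $F(z)=\int(1-tz)^{-1}d\sigma(t)$ for
$z\in\overline\D\setminus\{1\}$. Then $\|F\|_{H^q}\le\|K|\sigma|\|_q$. If
$\sigma$ is positive, then
\[
K\sigma(s)\le8|F(\zeta_s)|\quad(0\le s<1),\qquad
\|K\sigma\|_q\le8\|F\|_{H^q}.
\]
\end{lemma}

\begin{proof}
The first assertion holds because, by \eqref{eq:kernel},
\begin{equation}\label{eq:upper}
|F(\rho\zeta_s^{\pm1})|\le\int\frac{d|\sigma|(t)}{\max(1-s,1-\rho t)}
\le K|\sigma|(s),\qquad 0\le\rho<1 .
\end{equation}
Let $\sigma$ be positive. The number $w=(1-t\zeta_s)^{-1}$ has
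nonnegative real and imaginary parts, so $|w|\le\Real w+\Imag w$.
Integrating and using \eqref{eq:kernel}, we get
\[
K\sigma(s)\le5\bigl(\Real F(\zeta_s)+\Imag F(\zeta_s)\bigr)
\le8|F(\zeta_s)|.
\]
Since $F$ is continuous on $\overline\D\setminus\{1\}$ and
$|F(\bar z)|=|F(z)|$, Fatou's lemma gives the last assertion.
\end{proof}

The second observation comes next. Part (a) is a form of the
Hardy--Littlewood inequality
$\int M_\infty^p(t,f)\,dt\lesssim\|f\|_{H^p}^p$. The idea of passing
through $H^2$ to obtain an analytic majorant that is positive on the
radius comes from \cite[Proposition 2]{CGP}. There the function to be
majorized is the modulus of an $H^p$ function, whereas in part (b) it is
an arbitrary nondecreasing function in $L^p$.

\begin{lemma}\label{le:major}
Let $0<p<\infty$.
\begin{itemize}
\item[(a)] For each $f\in H^p$ there is a nondecreasing $\phi$ with
$|f|\le\phi$ on $[0,1)$ and $\|\phi\|_p\lesssim\|f\|_{H^p}$.
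\item[(b)] For each nondecreasing $\phi\ge0$ in $L^p$ there is
$f_\phi\in H^p$, real on $[0,1)$, with $f_\phi\ge\phi$ on $[0,1)$ and
$\|f_\phi\|_{H^p}\lesssim\|\phi\|_p$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $h(z)=\sum c_kz^k$ in $H^1$, let
$h^\sharp(s)=\frac12\bigl(|h(\zeta_s)|+|h(\bar\zeta_s)|\bigr)$. By
convexity, $\|h^\sharp\|_r\le\|h\|_{H^r}$ for $r\ge1$. Cauchy's formula
and \eqref{eq:kernel} give, for $m\ge0$ and $0\le t<1$,
\begin{equation}\label{eq:tail}
\Bigl|\sum_{k\ge m}c_kt^k\Bigr|
=\Bigl|\frac1{2\pi}\int_{-\pi}^{\pi}
\frac{(te^{-i\theta})^mh(e^{i\theta})}{1-te^{-i\theta}}\,d\theta\Bigr|
\le Kh^\sharp(t).
\end{equation}
We may assume $f\not\equiv0$. The Riesz factorization
\cite[Theorem 2.5]{D} gives $f=Bh^{2/p}$, where $B$ is a Blaschke product
and $h$ is a zero-free function with $\|h\|_{H^2}^2=\|f\|_{H^p}^p$. By
Lemma~\ref{le:K} and \eqref{eq:tail} with $m=0$, we can take
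$\phi=(Kh^\sharp)^{2/p}$.

(b) We may assume $\phi\not\equiv0$. Put
\[
h(z)=2\int_0^1\frac{\phi(u)^{p/2}}{1-uz}\,du .
\]
Then $\Real h>0$ in $\D$, and $\|h\|_{H^2}\le8\|\phi\|_p^{p/2}$ by
Lemmas~\ref{le:cauchy} and \ref{le:K}(d). Keeping only $u\ge t$ in the
integral, we obtain
\[
h(t)\ge2\phi(t)^{p/2}\,\frac{1-t}{1-t^2}\ge\phi(t)^{p/2},\qquad0\le t<1 .
\]
Take $f_\phi=h^{2/p}$, with the principal branch.
\end{proof}

It remains to compute $N_p$. The result is the unweighted case of known
formulas for monotone functions: see Sawyer \cite{Sa} for $p>1$, and
\cite{CS,St} for $p\le1$. We include the short proof.

\begin{lemma}\label{le:N}
For every positive Borel measure $\mu$ on $[0,1)$,
\[
N_p(\mu)=\sup_{0\le t<1}\frac{\mu([t,1))}{(1-t)^{1/p}}\quad(0<p\le1),
\qquad
N_p(\mu)\asymp\|\tilde\mu\|_{p'}\quad(1<p<\infty).
\]
\end{lemma}

\begin{proof}
Let $p\le1$ and call the supremum $c$. The functions
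$(1-t)^{-1/p}\chi_{[t,1)}$ belong to $\M_p$, so $c\le N_p(\mu)$. If
$\phi\in\M_p$, each nonempty set $\{\phi>\lambda\}$ is an interval ending
at $1$. Hence, by Minkowski's inequality in $L^{1/p}(d\lambda)$,
\[
\int\phi\,d\mu=\int_0^\infty\mu(\{\phi>\lambda\})\,d\lambda
\le c\int_0^\infty\Bigl(\int\chi_{\{\phi(t)>\lambda\}}\,dt\Bigr)^{1/p}
d\lambda\le c\,\|\phi\|_p\le c .
\]

Let $p>1$. Tonelli's theorem gives $\int g\tilde\mu\,ds=\int Ag\,d\mu$
for $g\ge0$. Taking $g\in\M_p$ and using $g\le Ag$, we get
$N_p(\mu)\le\|\tilde\mu\|_{p'}$. For any $g\ge0$ with $\|g\|_p\le1$, we
have $Ag\le Kg$ and $Kg/(pp')\in\M_p$. Thus
$\|\tilde\mu\|_{p'}\le pp'N_p(\mu)$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:def}]
By Lemma~\ref{le:N}, condition (iii) says that $N_p(\mu)<\infty$.
Lemma~\ref{le:major}(a) gives
\begin{equation}\label{eq:embed}
\int|f|\,d\mu\lesssim N_p(\mu)\|f\|_{H^p},
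\end{equation}
so (iii) implies (ii). If (ii) holds, expanding the kernel gives
$I_\mu(f)(z)=\sum_nz^n\int t^nf\,d\mu$. The coefficients are bounded, so
(i) holds.

Suppose that $N_p(\mu)=\infty$. Choose $\phi_n\in\M_p$ with
$\int\phi_n\,d\mu\ge4^n$ and put $\phi=\sup_{n\ge1}2^{-n}\phi_n$. This
function is nondecreasing and $\|\phi\|_p^p\le\sum2^{-np}<\infty$; in
particular it is finite on $[0,1)$. Since
$\int f_\phi\,d\mu\ge\int\phi\,d\mu=\infty$, the integral defining
$I_\mu(f_\phi)(0)$ diverges. Thus (i) implies (iii).

Finally, let $N_p(\mu)<\infty$ and $f(z)=\sum a_kz^k\in H^p$. We must
show that
\begin{equation}\label{eq:coef}
\sum_{k=0}^\infty\mu_{n+k}a_k=\int t^nf(t)\,d\mu(t),\qquad n\ge0 .
\end{equation}
If $p>1$, then $Kf^\sharp$ is nondecreasing and lies in $L^p$, hence in
$L^1(\mu)$. By \eqref{eq:tail} it dominates all the tails of the Taylor
series of $f$, and dominated convergence gives \eqref{eq:coef}.

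If $p\le1$, take $\phi$ from Lemma~\ref{le:major}(a). For $0<\rho<1$ we
have $|f(\rho t)|\le\phi(t)$, and $\phi\in L^1(\mu)$. Therefore
\[
\sum_{k=0}^\infty\mu_{n+k}a_k\rho^k=\int t^nf(\rho t)\,d\mu(t)
\longrightarrow\int t^nf(t)\,d\mu(t)\qquad(\rho\to1).
\]
Since $t^k$ is nondecreasing,
$\mu_{n+k}\le\mu_k\le N_p(\mu)(kp+1)^{-1/p}$. Also, the coefficients of
an $H^p$ function with $p\le1$ satisfy $a_k=o(k^{1/p-1})$
\cite[Theorem 6.4]{D}. So the series in \eqref{eq:coef} is Abel summable
and its terms are $o(1/k)$. By Tauber's theorem \cite[\S1.23]{Ti}, such a
series converges to its Abel sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:def}, $\h_\mu=I_\mu$ on $H^p$. Lemma~\ref{le:cauchy}
shows that $\|\h_\mu(f)\|_{H^q}\le\|K(\phi\mu)\|_q$ whenever $|f|\le\phi$
on $[0,1)$. It also shows that, for $\phi\in\M_p$,
\[
\|K(\phi\mu)\|_q\le\|K(f_\phi\mu)\|_q\le8\|\h_\mu(f_\phi)\|_{H^q}.
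\]
By the two parts of Lemma~\ref{le:major}, it follows that
\begin{equation}\label{eq:real}
\|\h_\mu\|_{H^p\to H^q}\asymp S,\qquad\text{where }
S=\sup_{\phi\in\M_p}\|K(\phi\mu)\|_q .
\end{equation}

\emph{The case $q>1$.} Let $1/r=1/p+1/q'$. By Lemma~\ref{le:K}(b),
\[
S=\sup\Bigl\{\int\phi\,Kg\,d\mu:\ \phi\in\M_p,\ g\ge0,\
\|g\|_{q'}\le1\Bigr\}.
\]
Each product $\phi\,Kg$ is nondecreasing, and $\|\phi\,Kg\|_r\le qq'$ by
H\"older's inequality and Lemma~\ref{le:K}(d). Hence
$S\le qq'N_r(\mu)$. Conversely, given $\psi\in\M_r$, take
$\phi=\psi^{r/p}$ and $g=\psi^{r/q'}$. Then $\phi\,Kg\ge\phi g=\psi$ by
Lemma~\ref{le:K}(c), so $S\ge N_r(\mu)$. Now $r\le1$ exactly when
$p\le q$, and otherwise $r'=pq/(p-q)$. Thus Lemma~\ref{le:N} gives (i)
and (ii).

\emph{The case $q=1$.} Lemma~\ref{le:K}(b) with $g=1$ gives
$S=N_p(\nu)$, and (iv) follows from Lemma~\ref{le:N}. For $p\le1$, that
lemma says that $S<\infty$ exactly when $\nu$ is a $\frac1p$-Carleson
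measure. As in \cite[Proposition 2.5]{GM1}, this is the condition in
(iii). Indeed, by Tonelli's theorem,
\begin{equation}\label{eq:log}
\nu([t,1))=\mu([t,1))\log\frac e{1-t}+\int_t^1\frac{\mu([s,1))}{1-s}\,ds,
\end{equation}
and if the first term on the right is $O((1-t)^{1/p})$, so is the second.

\emph{The case $q<1$.} Since $1/(1-s)$ belongs to $L^q$,
Lemma~\ref{le:K}(a) gives $S\asymp N_p(\mu)<\infty$. This completes the
proof of \eqref{eq:norm}. As for $B_q$, use $1-\rho t\ge1-\rho$ in the
middle term of \eqref{eq:upper} and integrate in $s$. This gives
\[
M_1(\rho,\h_\mu(f))\le\log\frac e{1-\rho}\int|f|\,d\mu ,
\]
and (v) follows from \eqref{eq:embed} because $1/q-2>-1$.
\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{th:main} is automatic whenever the series
$\h_\mu$ defines a bounded operator from $H^p$ into $H^q$. For $p=q\ge1$
this was shown in \cite{GM2}. In general, for $\phi\in\M_p$ and
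$0<\rho<1$,
\[
\int f_\phi(\rho t)\,d\mu(t)=\h_\mu\bigl(f_\phi(\rho\,\cdot)\bigr)(0)
\lesssim\|\h_\mu\|_{H^p\to H^q},
\]
and Fatou's lemma gives $N_p(\mu)<\infty$.
\end{remark}

\section{Compactness}\label{sec:compact}

Since the constants in \eqref{eq:norm} do not depend on the measure, we
can apply it to the restrictions $\mu^a=\mu|_{[a,1)}$. This gives
\cite[Theorem 6]{CGP}, together with the case $p=q>1$, which is not
listed there.

\begin{theorem}\label{th:compact}
Let $0<p<\infty$, $1\le q<\infty$, and let $\mu$ satisfy the conditions
of Theorem~\ref{th:def}.
\begin{itemize}
\item[(i)] For $q>1$ and $p\le q$, the operator $\h_\mu:H^p\to H^q$ is
compact if and only if $\mu$ is a vanishing
$\bigl(\frac1p+\frac1{q'}\bigr)$-Carleson measure.
\item[(ii)] For $p\le q=1$, it is compact if and only if $\mu$ is a
vanishing $1$-logarithmic $\frac1p$-Carleson measure.
\item[(iii)] For $q<p$, it is compact if and only if it is bounded.
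\end{itemize}
\end{theorem}

\begin{proof}
We first show that compactness is equivalent to
\begin{equation}\label{eq:small}
\lim_{a\to1}\|\h_{\mu^a}\|_{H^p\to H^q}=0 .
\end{equation}
The $n$th Taylor coefficient of $(\h_\mu-\h_{\mu^a})(f)$ has modulus at
most $a^n\int|f|\,d\mu$. By \eqref{eq:embed}, $\h_\mu-\h_{\mu^a}$ is
therefore a norm limit of operators of finite rank. So \eqref{eq:small}
implies compactness.

Conversely, let $\h_\mu$ be compact. The functions $\h_\mu(f_\phi)$,
$\phi\in\M_p$, form a relatively compact subset of $H^q$, so the
functions $|\h_\mu(f_\phi)|^q$ are uniformly integrable on the circle. By
the pointwise estimate in Lemma~\ref{le:cauchy},
\[
\omega(b):=\sup_{\phi\in\M_p}\int_b^1K(\phi\mu)(s)^q\,ds\longrightarrow0
\qquad(b\to1).
\]
Also $N_p(\nu)<\infty$, by \eqref{eq:norm} and the inclusion
$H^q\subset H^1$. For $\phi\in\M_p$ and $s\le b$, Lemma~\ref{le:K}(a)
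gives
\[
K(\phi\mu^a)(s)\le\frac1{1-b}\int_{[a,1)}\phi\,d\mu
\le\frac{N_p(\nu)}{(1-b)\log\frac e{1-a}} .
\]
Hence $\limsup_{a\to1}\sup_{\phi\in\M_p}\|K(\phi\mu^a)\|_q^q\le\omega(b)$
for every $b<1$. Now \eqref{eq:small} follows from \eqref{eq:real}.

Put $\sigma=\mu$ and $1/r=1/p+1/q'$ if $q>1$, and put $\sigma=\nu$ and
$r=p$ if $q=1$. By \eqref{eq:norm}, condition \eqref{eq:small} means that
$N_r(\sigma^a)\to0$. If $p\le q$, then $r\le1$ and Lemma~\ref{le:N} gives
\[
N_r(\sigma^a)=\sup_{t\ge a}\frac{\sigma([t,1))}{(1-t)^{1/r}} .
\]
This proves (i). It also proves (ii), by \eqref{eq:log} with $o$ in place
of $O$. If $q<p$ and $\h_\mu$ is bounded, then $r>1$ and
$\tilde\sigma\in L^{r'}$. Consequently
$N_r(\sigma^a)\lesssim\|\tilde\sigma\chi_{[a,1)}\|_{r'}\to0$, which
proves (iii).
\end{proof}

\section{Schatten classes}

For $p\ge1$, a compact operator $T$ on a separable Hilbert space belongs
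to $\mathcal S_p$ if and only if $\sum_n|\langle Tf_n,f_n\rangle|^p<\infty$
for every orthonormal sequence $\{f_n\}$ \cite[Chapter 1]{Zhu}. We use
this test in the spirit of Luecking's work on Toeplitz operators
\cite{Lu}.

\begin{proof}[Proof of Theorem~\ref{th:schatten}]
The moments are nonincreasing, so the stated condition is equivalent to
$\{2^j\mu_{2^j}\}_{j\ge0}\in\ell^p$. The polynomials
$e_j=2^{-j/2}\sum_{2^j\le k<2^{j+1}}z^k$ are orthonormal, and
$\langle\h_\mu(e_j),e_j\rangle\ge2^j\mu_{2^{j+2}}$. This proves the
necessity.

For the sufficiency, put $J_j=[1-2^{-j},1-2^{-j-1})$ and
$w_j=2^j\mu(J_j)$ for $j\ge0$. For $j\ge1$ we have $t^{2^j}\ge1/4$ on
$J_j$, and so $\{w_j\}\in\ell^p$. If $t\in J_j$, then
$\mu([t,1))\le4(1-t)\sup_{i\ge j}w_i$. Thus $\mu$ is a vanishing
$1$-Carleson measure. In particular $N_2(\mu)\le N_1(\mu)<\infty$, and
$\h_\mu$ is compact on $H^2$ by Theorem~\ref{th:compact}. The identity
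\[
\langle\h_\mu(f),f\rangle=\int|f|^2\,d\mu
\]
is clear for polynomials. It extends to $H^2$ by \eqref{eq:embed},
applied to $f^2\in H^1$.

Let $\sigma_j=w_j^{-1}\mu|_{J_j}$, with $\sigma_j=0$ if $w_j=0$. This
measure has mass at most $2^{-j}$, so $N_1(\sum_j\sigma_j)\le4$ by
Lemma~\ref{le:N}. Given an orthonormal sequence $\{f_n\}$ in $H^2$, put
$c_{nj}=\int|f_n|^2\,d\sigma_j$. By \eqref{eq:embed},
$\sum_jc_{nj}\lesssim1$. Bessel's inequality gives
$\sum_n|f_n(t)|^2\le(1-t^2)^{-1}$, and hence $\sum_nc_{nj}\le2$. By
H\"older's inequality,
\[
\sum_n\langle\h_\mu(f_n),f_n\rangle^p
=\sum_n\Bigl(\sum_jc_{nj}w_j\Bigr)^p
\lesssim\sum_{n,j}c_{nj}w_j^p\le2\sum_jw_j^p<\infty.\qedhere
\]
\end{proof}

\end{document}
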